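\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Alb}{Alb}
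\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Canonical spin structures on families of 4-manifolds]{Canonical spin structures on families of 4-manifolds with odd Seiberg--Witten invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth family of homology 4-tori with odd determinant, Adachi identified the obstruction to extending a spin structure over the family with $w_2(\cH^+)$, after pull-back to the Albanese bundle. That work leaves open whether the pull-back is needed, and whether there are examples besides these tori and homotopy $K3$ surfaces.

We answer both questions. For a distinguished spin structure the identification holds over the base, and for the other spin structures we compute the error term. This is one case of a theorem on spin 4-manifolds with $b^+\geq2$ and nonzero mod 2 Seiberg--Witten invariant, under a condition on the monodromy. The theorem covers all spin 4-manifolds with the intersection form of $K3$, and all symplectic 4-manifolds with $c_1=0$ and $b^+\geq 2$. Examples show that its hypotheses cannot be dropped.

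For homology tori we also give a proof without gauge theory, and we extend the identity of characteristic classes to topological families. For every nonzero determinant, we show that the boundary and neck Dehn twists of spin homology tori are not even homotopic to the identity.
\end{abstract}

\maketitle

\section{Introduction}

Seiberg--Witten theory imposes relations between the characteristic classes of a smooth family of 4-manifolds $X\to\X\xrightarrow{\pi}B$. One such relation links the vertical tangent bundle $T_B\X$ to the bundle $\cH^+\to B$ of self-dual harmonic 2-forms. When $X$ is a homotopy $K3$ surface, Baraglia--Konno \cite{BK} proved that $w_2(\cH^+)=0$ if $T_B\X$ is spin. Adachi \cite{Ada1} refined this by constructing a canonical spin structure on $T_B\X\oplus\pi^*\cH^+$.

The sequel \cite{Ada2} treats homology 4-tori, that is, closed oriented 4-manifolds with the integral homology of $T^4$. Their determinant is $\det X=|\langle a_1a_2a_3a_4,[X]\rangle|$, for a basis $(a_i)$ of $H^1(X;\Z)$. Suppose that $\det X$ is odd and that the family preserves the isomorphism class of a spin structure $\fs$. The main theorem of \cite{Ada2} identifies two obstructions: the one to extending $\fs$ over $T_B\X$, and the one to a spin structure on $\cH^+$. The identification is made only after pull-back to the bundle of Albanese tori $\Alb(\X)\to B$. Two questions are raised there. Does it hold over $B$? Does it hold for other 4-manifolds? This paper answers both.

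\subsection{Main results}

Let $X$ be a closed connected oriented smooth 4-manifold. Let $G\subset\Diff^+(X)$ be a subgroup which is a union of components. A \emph{$G$-family} is a bundle $\X=\cE\times_GX\to B$ with a continuous family of metrics, where $\cE$ is a principal $G$-bundle over a CW complex.

A spin structure $\fs$ is a double cover of the oriented frame bundle $\Fr^+(X)$ which is nontrivial on the fibers. If $G$ preserves its isomorphism class, the lifts to $\fs$ of elements of $G$ form a central extension
\[
1\to\Z/2\to\widetilde G_\fs\to G\to1 .
\]
We write $\alpha(\X,\fs)\in H^2(B;\Z/2)$ for the obstruction to lifting $\cE$ to $\widetilde G_\fs$. We write $\tau$ for the transgression from the invariant classes in $H^1(X;\Z/2)$ to $H^2(B;\Z/2)$.

Put $k=1+b^+(X)+\sigma(X)/4$. The mod 2 Seiberg--Witten invariant of $\fs$ is a class
\[
\SW_{X,\fs}(1)\in H^k(\Pic(X);\Z/2),\qquad \Pic(X)=H^1(X;\R)/H^1(X;\Z).
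\]
It is Poincar\'e dual to the image of the moduli space; see \cite{Bar}. A direct summand $\Lambda\subset H^1(X;\Z)$ spans a subtorus $T_\Lambda\subset\Pic(X)$. We denote the image of $\Lambda$ in $H^1(X;\Z/2)$ by $\bar\Lambda$.

\begin{definition}
We call $(\fs,\Lambda)$ an \emph{odd pair} if $\Lambda$ has rank $k$ and $\langle\SW_{X,\fs}(1),[T_\Lambda]\rangle=1$. We then set
\[
G(\fs,\Lambda)=\{f\in\Diff^+(X)\mid f^*\Lambda=\Lambda,\ f^*\fs-\fs\in\bar\Lambda\}.
\]
\end{definition}

Subtori span the homology of a torus, so $\fs$ belongs to an odd pair exactly when $\SW_{X,\fs}(1)\neq0$. By \cite[Theorem 1.1]{Bar} this forces $b^+\leq3$. If $\Lambda=0$, the group $G(\fs,\Lambda)$ is the stabilizer of the class of $\fs$. If $\Lambda=H^1(X;\Z)$, it is the stabilizer of the induced spin$^c$ structure. We define a bundle of rank 3 by
\[
V=\cH^+\quad(b^+=3),\qquad V=\cH^+\oplus\det\cH^+\quad(b^+=2).
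\]
For $b^+=3$ we will see that $G(\fs,\Lambda)$ preserves the orientations of $H^+(X)$, and we fix one of them. Thus $V$ is oriented. Below, \emph{canonical} means that the isomorphism class involves no further choice and is compatible with pull-back of families (see also Remark \ref{rem:functorial}).

\begin{theorem}\label{thm:main}
Suppose that $b^+(X)\geq2$. Let $(\fs,\Lambda)$ be an odd pair and put $G=G(\fs,\Lambda)$. There is a canonical $G$-invariant spin structure $\fs_0\in\fs+\bar\Lambda$ such that the following hold for every $G$-family $\X\to B$.
\begin{enumerate}
\item The bundle $T_B\X\oplus\pi^*V$ has a canonical spin structure.
\item The principal $G\times SO(3)$-bundle $\cE\times_B\Fr^{SO}(V)$ has a canonical lift, over $B$, to a principal $\widetilde G_{\fs_0}\times_{\Z/2}Spin(3)$-bundle. In particular,
\[
\alpha(\X,\fs_0)=w_2(V)=w_2(\cH^+)+w_1(\cH^+)^2\in H^2(B;\Z/2).
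\]
\item Suppose that the structure group is reduced to the stabilizer in $G$ of a class $a\in H^1(X;\Z/2)$. Then
\[
\alpha(\X,\fs_0+a)=w_2(V)+\tau(a).
\]
If $a$ has an integral lift, then \textup{(2)} holds for $\fs_0+a$ and this stabilizer after pull-back to $\Alb(\X)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cases}
Theorem \ref{thm:main} applies in the following cases.
\begin{enumerate}
\item[(a)] $X$ is a homology 4-torus with odd determinant, and $G=\Diff^+(X)$.
\item[(b)] $X$ is spin with $b^+=3$ and $\sigma=-16$, with any fundamental group. Here $\fs_0$ is any given spin structure, and $G$ is its stabilizer.
\item[(c)] $X$ is symplectic with $c_1=0$ and $b^+\geq2$, and $G=\Diff^+(X)$.
\end{enumerate}
\end{corollary}

In case (a) every $a$ has an integral lift. So (3) gives a lift as in \cite[Theorem 1.1]{Ada2}, and shows that it exists over $B$ if and only if $\tau(a)=0$. Case (b) extends \cite{Ada1}. Case (c) includes the Kodaira--Thurston manifold, which has $b^+=2$.

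For homology tori, gauge theory turns out to be unnecessary. Let $\cH^1\to B$ be the flat bundle with fibers $H^1(X_b;\R)$. A basis of $H^1(X;\Z)$ gives a map $X\to T^4$. For $i=1,\dots,4$, let $C_i\subset X$ be the preimage of a generic circle in the $i$-th coordinate direction. It is a normally framed 1-manifold, so it inherits a spin structure from any spin structure on $X$.

\begin{theorem}\label{thm:top}
Let $X$ be a homology 4-torus with odd determinant.
\begin{enumerate}
\item For every oriented topological bundle with fiber $X$, the total Stiefel--Whitney classes satisfy $w(T_B\X)=\pi^*w(\cH^1)$. In particular $w_2(T_B\X)=\pi^*w_2(\cH^+)$. Here $X$ need not be smoothable.
\item If $X$ is smooth, it has a unique spin structure $\fs_{\Alb}$ for which all four $C_i$ are nonzero in $\Omega_1^\spin=\Z/2$. It is independent of the basis. Statements \textup{(1)--(3)} of Theorem \ref{thm:main} hold with $G=\Diff^+(X)$ and with $\fs_{\Alb}$ in place of $\fs_0$.
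\end{enumerate}
\end{theorem}

In (1), $T_B\X$ is the vertical microbundle, and $\cH^+$ is a maximal positive subbundle of the flat bundle with fibers $H^2(X_b;\R)$. An analogue of (2) for the odd spin structure on $T^2$ appears in Ebert's thesis \cite[Section 5.3]{Ebe}.

The next theorem shows that the obvious further strengthenings are false.

\begin{theorem}\label{thm:sharp}
In each case below there is a smooth family, preserving the class of $\fs$, for which $\cH^+$ is trivial and $\alpha(\X,\fs)\neq0$.
\begin{enumerate}
\item $X=T^4$, and $\fs$ is any of the 15 spin structures other than the Lie group one.
\item $X$ is a certain spin homology 4-torus of any prescribed even determinant $d\geq0$, and $\fs$ is arbitrary.
\item $X$ is a hyperelliptic surface with $b^+=1$ and $\SW_{X,\fs}(1)\neq0$.
\item $X=T^4\#(S^1\times S^3)$, for a suitable $\fs$. Here $b^+=3$ and $\SW_{X,\fs}(1)\neq0$.
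\end{enumerate}
In \textup{(2)--(4)}, $\alpha(\X,\fs)$ remains nonzero on $\Alb(\X)$.
\end{theorem}

Thus the choice of spin structure, the parity of the determinant, the bound $b^+\geq2$ and the invariance of $\Lambda$ all matter. We leave two finer points open. We do not prove that $\fs_0=\fs_{\Alb}$. We also do not know whether, for $\sigma=0$ and $b_1>k$, the invariance of $\Lambda$ can be dropped for a well-chosen spin structure.

Finally we turn to Dehn twists. Qiu \cite{Qiu} proved that the twist on the neck of a sum of two homology tori with odd determinant is not smoothly isotopic to the identity. The resulting statement for the boundary twist is reproved in \cite[Theorem 1.4]{Ada2}. For standard tori the neck twist is known to be homotopically nontrivial; see \cite{McC} and the remark in \cite[Section 1]{Qiu}. Here the parity of the determinant plays no role.

\begin{theorem}\label{thm:twist}
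Let $X_1,X_2$ be closed spin 4-manifolds with the rational homology of $T^4$ and nonzero determinant. The Dehn twist on the neck of $X_1\#X_2$ is not homotopic to the identity. The boundary Dehn twist of $X_1\setminus\operatorname{Int}D^4$ is not homotopic to the identity relative to the boundary. Both statements fail for some spin homology torus $X_1$ of determinant zero.
\end{theorem}

In particular these twists are not exotic, unlike those on the simply connected sums studied in \cite{KM,Kon}.

\subsection{Outline of the proof}

A spin structure on $T_B\X\oplus\pi^*V$ is a class in the first mod 2 cohomology of a frame bundle. To define such a class it suffices to give a bordism invariant of framed families over circles. We read this invariant off the Seiberg--Witten moduli space, so no finite-dimensional approximation is needed.

We perturb the equations by a family parametrized by the sphere bundle $S(\cH^+)$, on which charge conjugation acts freely. A frame of $T_B\X$ at a point gives a complex line bundle on the moduli space, with an anti-linear symmetry of square $-1$. A frame of $V$ gives a second one, pulled back from $S^2$. Their tensor product descends to a real plane bundle on the quotient by conjugation, and the invariant is a Stiefel--Whitney number of this bundle.

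The use of charge conjugation for mod 2 results goes back to Morgan--Szab\'o \cite{MS} and Ruberman--Strle \cite{RS}. The perturbations parametrized by $S(\cH^+)$ are those of Baraglia \cite{Bar} and Adachi \cite{Ada1,Ada2}. Describing spin structures by line bundles with anti-linear symmetries is Adachi's idea, although the line bundle there is the determinant of a $K$-theoretic degree.

Theorem \ref{thm:top} rests on the observation that the fiberwise Albanese map is an isomorphism on mod 2 cohomology. Theorem \ref{thm:twist} is a computation in the spin bordism of the fundamental group.

\subsection{Organization of the paper}

Section \ref{sec:formal} collects formal facts about spin structures on families. Section \ref{sec:construction} contains the gauge theory. Theorem \ref{thm:main} and Corollary \ref{cor:cases} are proved in Section \ref{sec:proof}. Sections \ref{sec:tori}, \ref{sec:examples} and \ref{sec:twists} prove Theorems \ref{thm:top}, \ref{thm:sharp} and \ref{thm:twist}, respectively.

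\section{Spin structures on families}\label{sec:formal}

For a $G$-family with $V$ oriented, put
\[
\cF=\cF(\X)=\Fr^+(T_B\X)\times_B\Fr^{SO}(V).
\]
This is a principal $GL^+(4,\R)\times SO(3)$-bundle over $\X$. We call $\kappa\in H^1(\cF;\Z/2)$ a \emph{spin class} if it is nonzero on the fundamental group of each of the two factors of the fiber. The corresponding double cover $\widetilde\cF$ is then a principal $\widetilde{GL}^+(4,\R)\times_{\Z/2}Spin(3)$-bundle over $\X$. This group is the preimage of $GL^+(4,\R)\times SO(3)$ in $\widetilde{GL}^+(7,\R)$. Hence spin classes are the same as isomorphism classes of spin structures on $T_B\X\oplus\pi^*V$.

For a frame $v$ of $V_b$, the restriction of $\widetilde\cF$ to $\Fr^+(X_b)\times\{v\}$ is a spin structure $\ft_v$ on $X_b$.

\begin{lemma}\label{lem:lift}
Let $\ft$ be a spin structure on $X$ whose class is preserved by $G$. Let $\kappa$ be a spin class such that every $\ft_v$ lies in the class of $\ft$. Then $\kappa$ determines a lift of $\cE\times_B\Fr^{SO}(V)$ to $\widetilde G_\ft\times_{\Z/2}Spin(3)$, and $\alpha(\X,\ft)=w_2(V)$.
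\end{lemma}

\begin{proof}
Regard $\varphi\in\cE_b$ as a diffeomorphism $X\to X_b$. Consider the space of triples $(\varphi,v,\tilde\varphi)$, where $\tilde\varphi\colon\ft\to\ft_v$ is an isomorphism covering $d\varphi$. It is a double cover of $\cE\times_B\Fr^{SO}(V)$. The group $\widetilde G_\ft$ acts by precomposition, and $Spin(3)$ acts through its action on $\widetilde\cF$. The actions commute, and the element $-1$ of each group acts as the deck transformation. So this space is the required lift. The obstruction to the existence of such a lift is $\alpha(\X,\ft)+w_2(V)$.
\end{proof}

\begin{lemma}\label{lem:change}
If $G$ preserves the classes of $\ft$ and $\ft+a$, then $\alpha(\X,\ft+a)=\alpha(\X,\ft)+\tau(a)$.
\end{lemma}

\begin{proof}
We may take $B=BG$. The Borel construction of $\widetilde G_\ft$ acting on $\ft$ is equivalent, over $BG$, to that of $G$ acting on $\Fr^+(X)$, which is $\Fr^+(T_B\X)$. This gives a map $\Fr^+(T_B\X)\to B\widetilde G_\ft$ over $BG$. On fibers it is the map $\Fr^+(X)\to B\Z/2$ classifying $\ft$. The generator of $H^1(B\Z/2;\Z/2)$ transgresses to $\alpha(\X,\ft)$. Hence $\alpha(\X,\ft)$ is the transgression of $[\ft]\in H^1(\Fr^+(X);\Z/2)$. Transgression is additive and natural, and the formula follows.
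\end{proof}

A \emph{framed family} is a smooth $G$-family, with smooth metrics, over a compact oriented manifold $S$, together with a smooth section of $\cF\to S$. Such a section consists of a section $x$ of the family, a frame of the vertical tangent space along $x$, and a frame of $V$.

\begin{lemma}\label{lem:bordism}
Let $I$ be a $\Z/2$-valued isomorphism invariant of framed families over closed 1-manifolds. Suppose that $I$ is additive, and vanishes on the boundary of every framed family over a surface. Then $I$ defines a class $\kappa\in H^1(\cF(\X);\Z/2)$ for every $G$-family, compatibly with pull-back.
\end{lemma}

\begin{proof}
A map $S\to\cF(\X)$ pulls $\X$ back to a continuous family over $S$ with a section of its bundle $\cF$. The family can be smoothed \cite{MW}, and then so can the metrics and the section. Two smoothings cobound a framed family over $S\times[0,1]$. Thus $I$ defines a homomorphism from $\Omega_1^{SO}(\cF)=H_1(\cF;\Z)$ to $\Z/2$. Compatibility with pull-back is immediate.
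\end{proof}

\begin{remark}\label{rem:functorial}
A class determines its double cover only up to deck transformations. To obtain an actual functor, as in \cite[Theorem 1.3]{Ada2}, fix a metric on $X$ and a point $o\in\cF(X)$. Over $p\in\cF(\X)$, consider pairs $(\gamma,\epsilon)$. Here $\epsilon\in\Z/2$, and $\gamma$ is a $G$-family over $[0,1]$ with a section of $\cF$, whose ends are identified with $(X,o)$ and with the fiber through $p$. Identify $(\gamma,\epsilon)$ with $(\gamma',\epsilon')$ when $\epsilon-\epsilon'$ is the value of $\kappa$ on the loop formed by $\gamma$ and $\gamma'$. The result is a double cover representing $\kappa$, on which maps of families act functorially.
\end{remark}

\section{Construction of the spin structure}\label{sec:construction}

In this section $(\fs,\Lambda)$ is an odd pair, $G=G(\fs,\Lambda)$, and $b=b^+(X)\in\{2,3\}$. We write $\fc$ for the class of the spin$^c$ structure induced by $\fs$. It is preserved by $G$, because the classes in $\bar\Lambda$ have integral lifts.

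\subsection{The moduli space}

Since $c_1(\fc)=0$, a spin$^c$ connection $A$ is uniquely the sum of a connection with flat determinant and a coexact imaginary 1-form. The first summand determines a point of $\Pic(X)$, where the spin connection of $\fs$ serves as the origin. Put $Q=H^1(X;\Z)/\Lambda$ and $Q_\R=Q\otimes\R$. We denote the image of this point by
\[
q(A)\in\Pic(X)/T_\Lambda=Q_\R/Q .
\]
Changing $\fs$ by the reduction of $\lambda\in\Lambda$ moves the origin by $\lambda/2\in T_\Lambda$. Therefore $q$ is well defined on every fiber of a $G$-family.

Let $\X\to S$ be a smooth $G$-family over a compact manifold. A \emph{perturbation} is a pair of smooth fiberwise maps
\[
\eta\colon S(\cH^+_s)\to\Omega^+(X_s),\qquad\theta\colon S(\cH^+_s)\to (Q_\R)_s\qquad(s\in S),
\]
such that
\[
\eta(-h)=-\eta(h),\qquad\theta(-h)=-\theta(h),\qquad\langle\eta(h),h\rangle_{L^2}>0 .
\]
Perturbations form a convex set, which contains $\eta(h)=h$, $\theta=0$.

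Let $\cM$ be the space of isomorphism classes of tuples $(h,P,A,\Phi)$ of the following kind. Here $h\in S(\cH^+_s)$ for some $s$, and $P$ is a principal $Spin^c(4)$-bundle on $X_s$ representing $\fc$. The spin$^c$ connection $A$ and the positive spinor $\Phi$ satisfy
\begin{equation}\label{eq:SW}
D_A\Phi=0,\qquad F^+_{\det A}=\mu(\Phi)+i\eta(h),\qquad q(A)=\theta(h)\bmod Q,
\end{equation}
where $\mu$ is the usual quadratic term. We do not need $\fc$ to extend over $\X$. It extends locally over $S$, and the local spaces of gauge equivalence classes glue canonically.

\begin{lemma}\label{lem:moduli}
There are no reducible solutions. For a generic perturbation, $\cM$ is a compact manifold of dimension $\dim S+b-1$, whose boundary lies over $\partial S$. A generic perturbation over $\partial S$ extends to one over $S$. The projection $\cM\to S(\cH^+)$ has odd degree.
\end{lemma}

\begin{proof}
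The form $F_{\det A}$ is exact, hence orthogonal to $h$. Since $\langle\eta(h),h\rangle>0$, we have $\Phi\neq0$. Compactness follows from the usual estimates \cite{Mor}, as the parameter space $S(\cH^+)$ is compact.

The antipodal map is free. So the values $\eta(h)$ and $\theta(h)$ at any given $h$ can be varied in every direction without violating oddness. The standard transversality argument at irreducible solutions \cite{Mor} and the Sard--Smale theorem then give regularity, also relative to $\partial S$.

For fixed $h$, the first two equations have index
\[
b_1-1-b-\sigma/4=b_1-k=\operatorname{rank}Q,
\]
and the third has codimension $\operatorname{rank}Q$. This gives the dimension. The preimage of a regular value $h$ is the ordinary moduli space with perturbation $\eta(h)$, cut down by a translate of $T_\Lambda$. Its cardinality mod 2 is $\langle\SW_{X,\fs}(1),[T_\Lambda]\rangle=1$.
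\end{proof}

\subsection{Charge conjugation}

Write $Spin^c(4)=(Sp(1)\times Sp(1)\times U(1))/\pm1$. It acts on the half-spin representations $\mathbb H$ by $\phi\mapsto p_\pm\phi z$. Let $\bar P$ be the space $P$, with the group action twisted by $z\mapsto\bar z$. Then $\bar P$ again represents $\fc$, and $\bar{\bar P}=P$. A connection $A$ on $P$ is also a connection $\bar A$ on $\bar P$. If a spinor $\Phi$ is viewed as an equivariant map $P\to\mathbb H$, then $\Phi j$ is a spinor for $\bar P$. This operation commutes with the Dirac operator, and it changes the signs of $F_{\det A}$, $\mu(\Phi)$ and $q(A)$. Hence
\[
J(h,P,A,\Phi)=(-h,\bar P,\bar A,\Phi j)
\]
preserves \eqref{eq:SW}. It defines a free involution of $\cM$. The quotient $N=\cM/J$ maps with odd degree to the projective bundle $\mathbb P(\cH^+)$. Let $u\in H^1(N;\Z/2)$ classify the cover $\cM\to N$. It is the pull-back of the tautological class of $\mathbb P(\cH^+)$.

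Now suppose we are given a section $x$ of $\X$ and an oriented frame of $T_S\X$ along $x$. We make the frame orthonormal by the Gram--Schmidt process. Let $\widetilde\cM$ be the space of isomorphism classes of tuples $(h,P,A,\Phi,\xi)$, where $\xi\in P$ lies over the given frame at $x(s)$. Irreducible solutions have no automorphisms, so $\widetilde\cM\to\cM$ is a principal $U(1)$-bundle.

Lift $J$ to $\widetilde\cM$ by leaving $\xi$ unchanged. Then $J(mz)=J(m)\bar z$ for $z\in U(1)$. The constant gauge transformation $-1$ shows that
\[
J^2[h,P,A,\Phi,\xi]=[h,P,A,-\Phi,\xi]=[h,P,A,\Phi,\xi\cdot(-1)].
\]
Thus $\widetilde\cM\to N$ is a principal $Pin(2)$-bundle. The line bundle $L=\widetilde\cM\times_{U(1)}\C$ carries an anti-linear lift of $J$ with square $-1$.

\begin{lemma}\label{lem:orientation}
If $b=3$, then $G$ preserves the orientations of $H^+(X)$.
\end{lemma}

\begin{proof}
Take the mapping torus of an element of $G$, and choose a section and a frame along it. The class $u$ is pulled back from $BPin(2)$. This space is an $\mathbb{RP}^2$-bundle over $\mathbb{HP}^\infty$, so its third mod 2 cohomology vanishes. Therefore
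\[
0=\langle u^3,[N]\rangle=\langle u^3,[\mathbb P(\cH^+)]\rangle=\langle w_1(\cH^+),[S^1]\rangle .\qedhere
\]
\end{proof}

\subsection{The invariant of framed families}

Let $\cO=Sp(1)\times_{U(1)}\C$ be the Hopf line bundle over $S^2=Sp(1)/U(1)$. Right multiplication by $j$ gives an anti-linear lift of the antipodal map to $\cO$, with square $-1$. It commutes with the left action of $Sp(1)$, which covers the rotations of $S^2$.

For a framed family, the frame of $V$ gives a map
\[
\nu\colon\cM\to S(\cH^+)\subset S(V)\to S^2
\]
with $\nu\circ J=-\nu$. So $L\otimes\nu^*\cO$ has an anti-linear \emph{involution} covering $J$. The quotient is a real plane bundle $K\to N$, and $w_1(K)=u$.

If $S$ is a closed 1-manifold, then $N$ is a closed manifold of dimension $b$. We define
\begin{equation}\label{eq:I}
I=\langle u^{b-2}w_2(K),[N]\rangle\in\Z/2 .
\end{equation}

\begin{proposition}\label{prop:kappa}
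The number $I$ is independent of the perturbation and satisfies the hypotheses of Lemma \ref{lem:bordism}. The resulting class $\kappa$ is a spin class.
\end{proposition}

\begin{proof}
For a framed family over a surface, $N$ is a compact manifold which bounds the corresponding manifold for the boundary family. Both $u$ and $K$ extend over it, so $I$ vanishes on boundaries. The case of a cylinder gives independence of the perturbation. Additivity is clear.

Consider a loop in a fiber of $\cF\to\X$ which generates the fundamental group of one factor and is constant in the other. The associated family is a product over $S^1$ with a constant section. With a constant perturbation we have $\cM=S^1\times\cM_0$ and $N=S^1\times N_0$, where the subscript $0$ refers to one point of $S^1$. Let $\ell\to S^1$ be the M\"obius line bundle and put $t=w_1(\ell)$.

If the tangent frame rotates, lift the rotation to a path from $1$ to $-1$ in $Spin(4)$. This path acts on $\xi$, commuting with $U(1)$ and $J$. Hence $L\cong L_0\otimes_\R\ell$, compatibly with $J$. If the frame of $V$ rotates, a path from $1$ to $-1$ in $Sp(1)$ gives $\nu^*\cO\cong\nu_0^*\cO\otimes_\R\ell$ in the same way. In both cases $K\cong K_0\otimes\ell$, so
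\[
w_2(K)=w_2(K_0)+ut .
\]
Since $\dim N_0=b-1$, we obtain $I=\langle u^{b-1},[N_0]\rangle$. This is the mod 2 degree of $N_0\to\mathbb{RP}^{b-1}$, which is $1$ by Lemma \ref{lem:moduli}.
\end{proof}

Take the family $X$ over a point and a frame $v$ of $V$. Let $\fs_0$ be the spin structure given by the restriction of $\kappa$ to $\Fr^+(X)\times\{v\}$.

\begin{proposition}\label{prop:coset}
We have $\fs_0-\fs\in\bar\Lambda$.
\end{proposition}

\begin{proof}
Let $\gamma\colon S^1\to X$ be a loop, with a frame of $\gamma^*TX$ that lifts to a loop in $\fs$. Then $(\fs_0-\fs)(\gamma)$ is the value of $I$ on the product family $S^1\times X$, with section $\gamma$, this tangent frame, and the constant frame $v$. We again use a constant perturbation, so $\cM=S^1\times\cM_0$.

Use the bundle $P=\fs\times_{\Z/2}U(1)$, and write $A=A_0+2\pi ia$, where $A_0$ is the spin connection. Let $\widehat\cM$ be the space of solutions for which $d^*a=0$ and the harmonic part of $a$ projects to $\theta(h)$ in $Q_\R$. Let $\mathcal G$ be the group of harmonic maps $X\to U(1)$ whose cohomology class lies in $\Lambda$. Then $\cM_0=\widehat\cM/\mathcal G$, and $J$ is induced by $(h,a,\Phi)\mapsto(-h,-a,\Phi j)$.

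Let $\mathcal A$ be the space of characters of $\mathcal G$ which restrict to the identity on the constants. It is a torsor for $\Hom(\Lambda,U(1))$. Evaluation defines a map $\ev\colon X\to\mathcal A$, and $\ev^*H^1(\mathcal A;\Z/2)=\bar\Lambda$. Form the line bundle
\[
\mathbb L=(\widehat\cM\times\mathcal A\times\C)/\mathcal G\to\cM_0\times\mathcal A,
\]
where $\mathcal G$ acts on $\C$ through the character $\chi\in\mathcal A$. Since $J(g\cdot m)=\bar g\cdot Jm$, the formula $(m,\chi,w)\mapsto(Jm,\chi,\bar w)$ defines an anti-linear lift of $J$ with square $-1$.

The lift of the frame to $\fs$ trivializes $P$ along $\gamma$. In this trivialization, $g\in\mathcal G$ acts on $\xi$ by its value at the point of $\gamma$. So $L$, with its symmetry, is the pull-back of $\mathbb L$ by $\ev\circ\gamma$. Hence $K$ is pulled back from a plane bundle $\mathbb K\to N_0\times\mathcal A$ which does not depend on $\gamma$. By \eqref{eq:I}, $\fs_0-\fs$ is the pull-back by $\ev$ of the slant product
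\[
\bigl(u^{b-2}w_2(\mathbb K)\bigr)/[N_0]\in H^1(\mathcal A;\Z/2).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We isolate the formal part of the argument, since it is used again in Section \ref{sec:tori}.

\begin{proposition}\label{prop:formal}
Suppose that every $G$-family is given a spin class $\kappa$, compatibly with pull-back. Let $\fs_\kappa$ be its restriction to $\Fr^+(X)\times\{v\}$ for the family over a point. Then $\fs_\kappa$ is $G$-invariant, and statements \textup{(1)--(3)} of Theorem \ref{thm:main} hold with $\fs_\kappa$ in place of $\fs_0$.
\end{proposition}

\begin{proof}
Any two choices of a metric and a frame $v$ are joined by a family over an interval. So $\fs_\kappa$ does not depend on them. For an arbitrary family and any $\varphi\in\cE_b$, compatibility with pull-back gives $\varphi^*\ft_v\cong\fs_\kappa$. Applying this to $\varphi$ and $\varphi\circ f$ shows that $\fs_\kappa$ is invariant under every $f\in G$. Now (1) holds by the definition of a spin class, (2) is Lemma \ref{lem:lift}, and the formula in (3) is Lemma \ref{lem:change}.

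Suppose that $a$ has an integral lift. There is a fiberwise map $\X\to\Alb(\X)$, given by $x\mapsto[x,1]$ in the notation of \cite[Definition 2.1]{Ada2}. On each fiber it induces an isomorphism on $H^1(\,\cdot\,;\Z)$. So $a$ is the pull-back of a unique mod 2 class on each torus $\Alb(X_b)$.

For $y\in\Alb(X_b)$, take the corresponding double cover of $\Alb(X_b)$ with a marked point over $y$. It is unique up to unique isomorphism, so these covers fit together as $y$ varies. They pull back to a double cover of the family $\X'=\Alb(\X)\times_B\X$ over $\Alb(\X)$. Its class $a'$ restricts to $a$ on every fiber. Then $\kappa+a'$ is a spin class for $\X'$ which restricts to $\fs_\kappa+a$, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:orientation} with Propositions \ref{prop:kappa}, \ref{prop:coset} and \ref{prop:formal}. The equality $w_2(V)=w_2(\cH^+)+w_1(\cH^+)^2$ follows from the Whitney formula if $b^+=2$, and from $w_1(\cH^+)=0$ if $b^+=3$.
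\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(a) A basis of $H^1(X;\Z)$ gives a map $X\to T^4$ of odd degree. It is injective on mod 2 cohomology by Poincar\'e duality, and hence bijective by counting dimensions. In particular $X$ is spin. We have $k=4$, and we take $\Lambda=H^1(X;\Z)$. The pair is odd by \cite[Theorem A]{RS}. Since $\bar\Lambda=H^1(X;\Z/2)$, we get $G=\Diff^+(X)$.

(b) Here $k=0$, and $\SW_{X,\fs}(1)=1$ for every $\fs$ by \cite[Theorem 1.1]{Bar}. Take $\Lambda=0$.

(c) The canonical spin$^c$ structure $\fc$ has trivial determinant, so it is induced by a spin structure $\fs$. The relation $2\chi+3\sigma=c_1^2=0$ gives $k=b_1$, and we take $\Lambda=H^1(X;\Z)$. By Taubes \cite{Tau1}, the invariant of $\fc$ is $\pm1$. By \cite{Tau2}, if $\fc\otimes E$ has nonzero invariant, then $0\leq c_1(E)\cdot[\omega]\leq-c_1(X)\cdot[\omega]$, and $E$ is trivial if the first inequality is an equality. So $\fc$ is the only spin$^c$ structure with nonzero invariant, and $\Diff^+(X)$ preserves it.
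\end{proof}

\section{Homology tori without gauge theory}\label{sec:tori}

Let $X$ be a homology 4-torus with odd determinant. The cup product orients $\cH^1$, and it identifies $\bigwedge^2\cH^1$ with the flat bundle of $H^2$, multiplying the intersection form by a positive constant. Thus, for any metric on $\cH^1$, projection gives an isomorphism
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^+\cH^1\cong\cH^+ .
\end{equation}

Let $\pi\colon W\to S$ be a topological $X$-bundle over a compact manifold, with a section $x$. Let $\mathbb T\to S$ be the bundle of tori $H_1(X_s;\R)/H_1(X_s;\Z)$. The based maps $(X_s,x(s))\to(\mathbb T_s,0)$ inducing the identity on $H_1$ form a weakly contractible space. So there is a fiberwise map
\[
f\colon W\to\mathbb T
\]
of this kind, unique up to homotopy, and it can be extended from $\partial S$. As in the proof of Corollary \ref{cor:cases}(a), it is an isomorphism on the mod 2 cohomology of each fiber. By the Serre spectral sequence, it is an isomorphism on the mod 2 cohomology of the total spaces.

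\begin{proof}[Proof of Theorem \ref{thm:top}(1)]
By Thom's theorem, every mod 2 homology class of $\X$ is represented by a map from a closed manifold $S$. This map factors through the pulled-back bundle $W\to S$, and gives that bundle a section. So it suffices to prove the formula for $W$.

Now $W$ and $\mathbb T$ are closed manifolds of the same dimension, and $f^*$ is an isomorphism of algebras over the Steenrod algebra. Wu's formula gives $w(W)=f^*w(\mathbb T)$. The vertical tangent bundle of $\mathbb T$ is the pull-back of the dual of $\cH^1$. Therefore
\[
w(T_SW)\,\pi^*w(S)=\pi^*w(\cH^1)\,\pi^*w(S),
\]
and we cancel $\pi^*w(S)$. The last assertion follows from \eqref{eq:wedge}, since $w_2(\bigwedge^+E)=w_2(E)$ for every oriented bundle $E$ of rank 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(2)]
Give $\cH^1$ the $L^2$ metric, and make \eqref{eq:wedge} isometric by polar decomposition. We orient $\cH^+$ by this isomorphism. The resulting map $\Fr^{SO}(\cH^1)\to\Fr^{SO}(\cH^+)$ has fiber $S^3$, so it induces isomorphisms on fundamental groups. We may therefore construct the spin class using frames of $\cH^1$ in place of frames of $V$. Lemma \ref{lem:bordism} holds unchanged in this setting.

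Let $W\to S$ be a framed family over a closed 1-manifold. Perturb $f$ to be transverse to the zero section of $\mathbb T$, and let $C$ be the preimage of that section. The frame of $\cH^1$ frames the normal bundle of $C$, and the tangent frame frames the normal bundle of $x(S)$. By part (1), $W$ is spin. Choose a spin structure on it and put
\[
I'=[C]+[x(S)]\in\Omega_1^\spin=\Z/2 .
\]
Since $f$ has odd degree, it sends both $C$ and $x(S)$ to the mod 2 homology class of the zero section. So $C$ and $x(S)$ are homologous mod 2, and $I'$ does not depend on the spin structure.

For a framed family over an oriented surface, the total space is again spin by (1). Both 1-manifolds over the boundary then bound normally framed surfaces, so $I'$ vanishes on boundaries. A full rotation of the tangent frame along a circle changes $[x(S)]$. A full rotation of the frame of $\cH^1$ changes $[C]$ by the degree of $C$ over the circle, which is odd. Hence $I'$ defines a spin class $\kappa'$, and Proposition \ref{prop:formal} applies.

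It remains to identify $\fs_{\kappa'}$. Let $\fs$ be any spin structure, and let $f_X\colon X\to T^4$ be the map given by the basis. Let $\gamma_i$ be a loop which $f_X$ sends to the class of the $i$-th coordinate circle. Frame $\gamma_i^*TX$ so that the frame lifts to $\fs$. Take $W=S^1\times X$ with the section $\gamma_i$, and give it the product of the bounding spin structure on $S^1$ with $\fs$. Then $[x(S)]=0$.

The map $W\to T^4$ induced by $f$ is homotopic to $(t,y)\mapsto f_X(y)-te_i$. So we may take $C\subset S^1\times C_i$ to be the graph of a map $C_i\to S^1$ of total degree $\pm\det X$. On a spin surface, the classes in $\Omega_1^\spin$ of embedded curves form a quadratic refinement of the intersection form \cite{Joh}. Applying this to each torus of $S^1\times C_i$ gives
\[
(\fs_{\kappa'}-\fs)(\gamma_i)=[C]=[C_i]_\fs+\det X=[C_i]_\fs+1 .
\]
The $\gamma_i$ form a basis of $H_1(X;\Z/2)$. So $\fs=\fs_{\kappa'}$ if and only if $[C_i]_\fs=1$ for all $i$. The definition of $\fs_{\kappa'}$ did not use a basis.
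\end{proof}

\section{Counterexamples}\label{sec:examples}

All examples but the first come from involutions.

\begin{lemma}\label{lem:involution}
Let $\iota$ be an orientation-preserving involution of $X$ whose fixed set has a 2-dimensional component. Suppose that $\iota$ preserves the class of $\fs$ and acts trivially on $H^2(X;\R)$. Then the family $\X=S^2\times_{\Z/2}X\to\mathbb{RP}^2$ has trivial $\cH^+$, and $\alpha(\X,\fs)$ is nonzero on $\Alb(\X)$.
\end{lemma}

\begin{proof}
For an invariant metric, $\cH^+$ is a product bundle. A point of the fixed surface gives a section, along which $T_B\X\cong\R^2\oplus\ell\oplus\ell$, with $\ell$ the tautological line bundle. This bundle has $w_2\neq0$. So $T_B\X$ is not spin, and $\alpha(\X,\fs)\neq0$. The section induces a section of $\Alb(\X)$, so pull-back to $\Alb(\X)$ is injective on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
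(1) Let $\X\to S^2$ be the principal $T^4$-bundle with Euler class $e\in\Z^4$. Both $\cH^+$ and $T_B\X$ are trivialized by invariant frames. Hence $\alpha$ vanishes for the Lie group spin structure $\fs_{\mathrm{Lie}}$. By Lemma \ref{lem:change}, $\alpha(\X,\fs_{\mathrm{Lie}}+a)=\langle a,e\rangle$. For $a\neq0$ we can choose $e$ to make this nonzero.

(2) Let $\Sigma$ be $T^2$ with two open discs removed, and let $m_1,m_2$ be its oriented boundary circles. Write $o$ for the circle factor of $\Sigma\times S^1$. Form $M_d$ by filling in two solid tori, with meridians $dm_1+o$ and $dm_2-o$. Since $m_1+m_2=0$ in homology, $H_1(M_d;\Z)$ is free on $m_1$ and the two standard loops of $T^2$, and $o=-dm_1$.

The projection to $\Sigma$ extends to a map $M_d\to T^2$ with regular fiber $o$. Hence the product of the two classes pulled back from $H^1(T^2;\Z)$ is Poincar\'e dual to $o$. The triple product of a basis of $H^1(M_d;\Z)$ is therefore $\pm d$. So $X_d=S^1\times M_d$ is a parallelizable homology 4-torus of determinant $d$.

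The circle action along $o$ extends linearly over the solid tori. The stabilizer of each core is $\Z/d$, or the whole circle if $d=0$, and it rotates the normal disc faithfully. For even $d$, the element $-1$ of the circle thus fixes a surface in $X_d$. It is isotopic to the identity, so Lemma \ref{lem:involution} applies to every $\fs$.

(3) Put $\zeta=e^{\pi i/3}$. Let $X$ be the quotient of $\C/\Z[i]\times\C/\Z[\zeta]$ by the map $(z_1,z_2)\mapsto(z_1+\tfrac16,\zeta z_2)$. It is spin with $b^+=1$ and $\SW_{X,\fs}(1)\neq0$, by \cite[Example 1.2(4)]{Bar}. The involution $(z_1,z_2)\mapsto(z_1,-z_2)$ fixes a surface. On $X$ it equals translation of $z_1$ by $\tfrac12$, so it is isotopic to the identity. Apply Lemma \ref{lem:involution}.

(4) Let $\iota_1$ be translation by $(\tfrac12,0,0,0)$ on $T^4$. Give $T^4$ a spin structure which is bounding in the first direction. Then a lift $\tilde\iota_1$ has square $-1$. Let $\iota_2(t,y)=(-t,ry)$ on $[-1,1]\times S^3$, where $r$ is a reflection in a hyperplane. It fixes a 2-sphere, so a lift $\tilde\iota_2$ to the unique spin structure also has square $-1$.

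Remove from $T^4$ two balls exchanged by $\iota_1$, and attach $[-1,1]\times S^3$ equivariantly. This gives an orientation-preserving involution $\iota$ of $X=T^4\#(S^1\times S^3)$, which acts trivially on $H^2(X;\R)$. Glue the spin structures by an isomorphism $\psi$ at one end, and by $\tilde\iota_1\psi\tilde\iota_2^{-1}$ at the other. Since $\tilde\iota_1^2$ and $\tilde\iota_2^2$ both equal $-1$, the two lifts agree at both ends. So $\iota$ preserves the resulting spin structure $\fs$, and Lemma \ref{lem:involution} applies.

Finally, when $b^+=3$ and $\sigma=0$, the class $\SW_{X,\fs}(1)$ is the mod 2 quadruple cup product form on $H^1(X;\Z)$, by \cite[Theorem 1.1]{Bar}. Here this form is nonzero.
\end{proof}

\section{Dehn twists}\label{sec:twists}

For a space $Z$, let $F(Z)$ be the kernel of $\Omega_5^\spin(Z)\to H_5(Z;\Z)$. In the Atiyah--Hirzebruch spectral sequence, $F(Z)$ maps onto $E^\infty_{4,1}$. This is a subgroup of the cokernel of
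\[
d_2\colon H_6(Z;\Z)\to H_4(Z;\Z/2).
\]
The map $d_2$ is reduction mod 2 followed by the dual of $\Sq^2$ \cite{Tei}.

Call $x\in H^4(Z;\Z/2)$ \emph{admissible} if $\Sq^2x$ vanishes on $H_6(Z;\Z)$. Pairing with an admissible class gives a homomorphism $\lambda_x\colon F(Z)\to\Z/2$, natural in $Z$. Write $S^1_{\mathrm{Lie}}$ and $S^1_{\mathrm b}$ for the nonbounding and bounding spin circles. For a closed spin 4-manifold $M\to Z$ we have $\lambda_x[S^1_{\mathrm{Lie}}\times M]=\langle x,[M]\rangle$.

\begin{proposition}\label{prop:twist}
Let $X_1,X_2$ be closed connected spin 4-manifolds with fundamental groups $\Gamma_1,\Gamma_2$. Suppose that there are admissible classes $x_i\in H^4(B\Gamma_i;\Z/2)$ with $\langle x_i,[X_i]\rangle=1$. Then the Dehn twist $\delta$ on the neck of $X=X_1\#X_2$ is not homotopic to the identity.
\end{proposition}

\begin{proof}
Put $Y=B\Gamma_1\vee B\Gamma_2$ and $x=x_1+x_2$. The space $Y$ is aspherical. Its fundamental group has trivial center, since both $\Gamma_i$ are nontrivial. Let $c\colon X\to Y$ be a classifying map which sends the neck to the wedge point. Then $c^*x=0$, because $\langle x,[X]\rangle=1+1$. Since $c\circ\delta=c$, the map $c$ extends to the mapping torus $W$ of $\delta$ by $\bar c[t,y]=c(y)$.

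The manifold $W$ is the fiber sum of $S^1\times X_1$ and $S^1\times X_2$ along sections. The gluing map of $S^1\times S^3$ is given by the nontrivial loop in $SO(4)$, so it exchanges the two spin structures of $S^1\times S^3$. The trace of the fiber sum is therefore a spin bordism over $Y$ from $(S^1_{\mathrm{Lie}}\times X_1)\sqcup(S^1_{\mathrm b}\times X_2)$ to $W$, for a suitable spin structure on $W$. Hence $[W,\bar c]\in F(Y)$ and
\[
\lambda_x[W,\bar c]=1 .
\]

Suppose that $\delta$ is homotopic to the identity. Then there is an orientation-preserving homotopy equivalence $h\colon S^1\times X\to W$ which is the identity on one fiber. The map $\bar c\circ h$ sends the circle factor to a central element of $\pi_1(Y)$, which must be trivial. By asphericity, $\bar c\circ h$ is homotopic to $c\circ\mathrm{pr}_X$. It follows that $[S^1_{\mathrm b}\times X,\bar c\circ h]=0$. It also follows that $h^*\bar c^*x=0$, and hence $\bar c^*x=0$. The class
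\[
\beta=[W,\id]-[S^1_{\mathrm b}\times X,h]
\]
lies in $F(W)$, and $\bar c_*\beta=[W,\bar c]$. Thus $1=\lambda_x(\bar c_*\beta)=\lambda_{\bar c^*x}(\beta)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $X$ be $X_1$ or $X_2$, and put $\Gamma=\pi_1(X)$. The map $X\to T^4$ given by a basis of $H^1(X;\Z)$ factors through $B\Gamma$. It is a rational cohomology isomorphism, since $\det X\neq0$.

Choose $y,z\in H^2(X;\Z)$ with $\langle yz,[X]\rangle=1$. For some $m>0$, the classes $my$ and $mz$ come from $H^2(T^4;\Z)$. So $y$ and $z$ vanish on $\pi_2(X)$. The exact sequence
\[
0\to H^2(B\Gamma;\Z)\to H^2(X;\Z)\to\Hom(\pi_2(X),\Z)
\]
lets us regard $y$ and $z$ as classes on $B\Gamma$, and shows that $my$ and $mz$ still come from $T^4$ there.

Let $x$ be the mod 2 reduction of $yz$. By the Cartan formula, $\Sq^2x$ is the reduction of $y^2z+yz^2$. This integral class is killed by $m^3$, since $H^6(T^4;\Z)=0$. So it vanishes on $H_6(B\Gamma;\Z)$, and $x$ is admissible. Proposition \ref{prop:twist} now gives the statement on the neck twist. A homotopy, relative to the boundary, from the boundary twist of $X_1\setminus\operatorname{Int}D^4$ to the identity would extend by the identity over $X_1\#X_2$. So the boundary twist is also nontrivial.

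For the last assertion, take $X_1$ to be the manifold $X_0$ of Section \ref{sec:examples}. Its circle action has a fixed point at which it rotates one plane once and fixes the complementary plane. Remove an invariant ball around this point, and cut the action off in a collar of the boundary. This gives a smooth isotopy, relative to the boundary, from the identity to the boundary twist. The neck twist on $X_0\#X_2$ is then trivial as well.
\end{proof}

\end{document}
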